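\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\pd{\partial}
\def\eps{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\diam}{Diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}
\newcommand{\indic}[1]{\mathbf{1}_{\{#1\}}}
\parskip \medskipamount

\title{A short construction of the Liouville diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Berestycki's theorem that planar Brownian motion,
time-changed by the exponential of the circle averages of a Gaussian Free
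Field, converges almost surely to a continuous process for every
$\gamma\in[0,2)$. The radius tends to zero through all real values, and the
convergence is uniform in time, up to and including the exit from the domain.

The proof rests on one estimate. By convexity it is enough to check this
estimate for measures made of well separated atoms, and for those it is
Doob's inequality. No thick points are removed, and no auxiliary field,
interpolation between radii or zero-one law is needed.
\end{abstract}

\section{Introduction}

In planar Liouville quantum gravity, the area element of a domain is
multiplied by $e^{\gamma h}$, where $h$ is a Gaussian Free Field. The Brownian
motion of this geometry should be an ordinary Brownian motion $B$ run with the
clock $\int_0^t e^{\gamma h(B_s)}ds$. As $h$ is only a distribution, this clock
has to be obtained as a limit. The construction was carried out independently
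by Berestycki \cite{B}, who replaced $h$ by its averages over circles of radius
$\eps$, and by Garban, Rhodes and Vargas \cite{GRV}, who used the martingale
approximations of Kahane \cite{Kahane}. The latter also obtain a Feller process
defined from all starting points at once. We are concerned here with the main
theorem of \cite{B}, in which the starting point is fixed.

There are two things to prove: the clocks converge almost surely, and their
limit is strictly increasing. In \cite{B}, convergence is shown along
$\eps=2^{-k}$, by combining the truncated second moment method of Duplantier
and Sheffield \cite{DS} with the occupation estimates of Dembo, Peres, Rosen
and Zeitouni \cite{DPRZ}. Nondegeneracy takes a separate and longer argument,
involving two auxiliary fields and Kahane's comparison inequality.

Later work offers shorter routes to parts of the theorem. The elementary
approach of \cite{B17}, which also removes thick points, applies to the
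Brownian occupation measure and gives convergence in probability and in $L^1$;
see also Shamov \cite{Shamov}. Falconer and Jin \cite{FJ} obtain almost sure
convergence along dyadic radii for measures satisfying a Frostman condition,
using $p$th moments and the von Bahr--Esseen inequality. Almost sure
convergence through all radii was proved, for Lebesgue measure, by Sheffield
and Wang \cite{SW}, to whom the book \cite{BP} refers on this point. They run
the truncated second moment argument along each sequence $2^{-k/N}$, run it
again for upper and lower envelopes of the density between consecutive radii,
and let $N\to\infty$. The shortest proof of the full theorem that we can
assemble from the literature is to adapt this to the occupation measure and
then to prove positivity by a zero-one law, as in \cite{GRV}.

The aim of this note is to replace the truncation, the family of sequences and
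the envelopes by a single inequality, Lemma \ref{L:max}, which treats all radii
and all $\gamma<2$ together. The same inequality gives the integrability needed
for nondegeneracy, and the continuity of the clock.

\medskip\noindent\textbf{Note on sources.} Several ingredients are borrowed.
Circle averages at separated points are used in \cite{DS}, where Lebesgue
measure is written as an average of shifted lattices; our choice of one random
point in each square is a version of that device for arbitrary measures.
Bounding a $p$th moment through the subadditivity of $x^{p/2}$ goes back to
Kahane and Peyri\`ere \cite{KP}, and appears with a checkerboard decomposition
in \cite{B}. The closest estimates to ours are the $p$th moment bounds of
\cite{FJ}. The positivity argument combines the usual identity for rooted
measures (see \cite{Aru,Shamov}) with the invariance that underlies the usual
zero-one law. The step we have not seen elsewhere is to take the supremum over
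the radius inside the estimate, by applying Doob's inequality before averaging
over the points.

\subsection{Looking for a martingale}

We first describe the idea informally. Let $M_\eps(x)$ be the exponential of
the circle average at $x$, normalised to have mean one. For a single $x$ this
is a martingale as $\eps$ decreases. The integral $\int M_\eps\,d\nu$ against a
measure $\nu$ need not be one, because a circle around one point carries
information about smaller circles around its neighbours.

This difficulty disappears below the scale $\eps$ if $\nu$ consists of atoms
at distance at least $2\eps$ from each other. Now any measure is a sum of four
pieces, each of which is an average of such atomic measures. Averaging destroys
the martingale property, since the filtration depends on the atoms. But it
preserves the \emph{maximal inequality}, since a supremum of absolute values is
convex. We can therefore use Doob's inequality between the radii $\eps$ and
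$\eps/e$, and sum over scales.

\subsection{Statements}

Let $D\subset\mathbb{C}$ be a proper domain which has a Green function, as it
must for the field to be defined. We write this function as
$$
G(x,y)=-\log|x-y|+g(x,y),
$$
where $g$ is smooth on $D\times D$ and harmonic in each variable. Let $h$ be
the Gaussian Free Field in $D$ with zero boundary conditions, that is, the
centred Gaussian field with covariance $G$. For $\eps<\dist(x,\pd D)$ let
$h_\eps(x)$ be its average over the circle of radius $\eps$ and centre $x$. The
mean of $\log|\cdot-w|$ over this circle is $\log(\eps\vee|x-w|)$, so the mean
value property of $g$ gives
\begin{equation}\label{cov}
\cov(h_\eps(x),h_r(y))
=g(x,y)-\frac1{2\pi}\int_0^{2\pi}\log\big(\eps\vee|y+re^{i\varphi}-x|\big)\,d\varphi .
\end{equation}
This is the only fact about the field that we use. The right hand side is
locally Lipschitz, so by Kolmogorov's criterion we may take $h_\eps(x)$ to be
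jointly continuous in $(x,\eps)$. Put
$$
M_\eps(x)=\exp\Big(\gamma h_\eps(x)-\frac{\gamma^2}2\var h_\eps(x)\Big).
$$
When $\dist(x,\pd D)\le\eps$, define $M_\eps(x)\ge0$ in any measurable way, for
instance by extending $h$ by zero. The choice will play no role.

Let $B$ be a planar Brownian motion started at $z\in D$ and independent of $h$.
Its exit time $T$ from $D$ is almost surely finite, because $D$ has a Green
function. Set
$$
\mu_\eps(t)=\int_0^{t\wedge T}M_\eps(B_s)\,ds,\qquad
\mu_\eps^{-1}(t)=T\wedge\inf\{s\ge0:\mu_\eps(s)>t\}.
$$

\begin{defn}
The regularised Liouville diffusion is $Z_\eps(t)=B(\mu_\eps^{-1}(t))$,
$t\ge0$.
\end{defn}

The following statement contains Theorem 1.2 of \cite{B}.

\begin{theorem}\label{T:main}
Let $0\le\gamma<2$. Almost surely, the following hold as $\eps\to0$ through all
positive reals.
\begin{enumerate}
\item[(i)] The clocks $\mu_\eps$ converge, locally uniformly on $[0,T)$, to a
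continuous and strictly increasing function $\mu$, and $\zeta:=\mu(T-)$ is
finite.
\item[(ii)] The processes $Z_\eps$ converge, uniformly on $[0,\infty)$, to
$Z(t)=B(\mu^{-1}(t))$, where $\mu^{-1}(t)=T$ for $t\ge\zeta$. The process $Z$
is continuous and first hits $\pd D$ at time $\zeta$.
\end{enumerate}
\end{theorem}

The proof relies on two textbook results.
\begin{itemize}
\item \emph{Doob's inequality.} A continuous square integrable martingale
$(N_u)_{0\le u\le1}$ satisfies $\E\sup_u N_u^2\le4\,\E N_1^2$.
\item \emph{The Cameron--Martin formula.} If a random variable $X$ and a
process $(H_a)$ are jointly Gaussian and centred, then the law of $(H_a)$ under
the probability measure $e^{X-\var(X)/2}\cdot\P$ is the law of
$(H_a+\cov(X,H_a))$ under $\P$.
\end{itemize}

\section{Proof of Theorem \ref{T:main}: Convergence}

Fix a compact set $K\subset D$ and a number $\eps_0\in(0,1]$ smaller than
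$\dist(K,\pd D)$. From now on all radii are at most $\eps_0$. Since $\gamma<2$,
we can also fix
$$
p\in(1,2]\quad\text{with}\quad p\gamma<2 .
$$
The letter $C$ denotes constants depending only on $D,K,\eps_0,\gamma$ and $p$.
Two special cases of \eqref{cov} are
\begin{equation}\label{cov2}
\cov(h_r(x),h_{r'}(y))=
\begin{cases}
g(x,x)-\log(r\vee r')&\text{if }x=y,\\
G(x,y)&\text{if }|x-y|\ge r+r'.
\end{cases}
\end{equation}
In particular, for $x\in K$,
\begin{equation}\label{moment}
\E M_\eps(x)^p=e^{\gamma^2p(p-1)\var h_\eps(x)/2}\le C\eps^{-\gamma^2p(p-1)/2}.
\end{equation}
Sums over $Q$ run over the squares $2\eps(a+[0,1)^2)$ with $a\in\Z^2$.

\begin{lemma}\label{L:max}
For every deterministic finite measure $\nu$ on $K$,
\begin{equation}\label{max}
\E\sup_{\eps/e\le r\le\eps}\Big|\int(M_r-M_\eps)\,d\nu\Big|^p
\le C\eps^{-\gamma^2p(p-1)/2}\sum_Q\nu(Q)^p .
\end{equation}
\end{lemma}

\begin{proof}
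Give the squares four colours, according to the class of $a$ modulo $2\Z^2$. By
the triangle inequality we may assume that the squares $Q_1,\dots,Q_n$ of
positive mass all have the same colour, so that they are at distance at least
$2\eps$ from each other. Let $m_i=\nu(Q_i)$. Then $\nu$ is the mean of the
random measure $\sum_i m_i\delta_{x_i}$, where $x_i$ has law $\nu|_{Q_i}/m_i$.
The left hand side of \eqref{max} is convex in $\nu$, and the right hand side
depends only on the $m_i$. By Jensen's inequality and Fubini's theorem, it is
thus enough to treat $\nu=\sum_i m_i\delta_{x_i}$ for fixed points
$x_i\in Q_i\cap K$.

By \eqref{cov2}, for all $u,v\ge0$,
$$
\cov\big(h_{\eps e^{-u}}(x_i),h_{\eps e^{-v}}(x_j)\big)
=\cov\big(h_\eps(x_i),h_\eps(x_j)\big)+\indic{i=j}\,(u\wedge v).
$$
Hence the processes $W^i_u=h_{\eps e^{-u}}(x_i)-h_\eps(x_i)$ are independent
standard Brownian motions, and they are independent of the vector $w$ with
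coordinates $w_i=m_iM_\eps(x_i)$. Given $w$, the process
$$
N_u=\int(M_{\eps e^{-u}}-M_\eps)\,d\nu
=\sum_i w_i\big(e^{\gamma W^i_u-\gamma^2u/2}-1\big)
$$
is therefore a martingale, with $\E(N_1^2\mid w)=(e^{\gamma^2}-1)\sum_iw_i^2$.
Since $p/2\le1$, the function $x^{p/2}$ is concave and subadditive, and Doob's
inequality gives
$$
\E\Big(\sup_{u\le1}|N_u|^p\,\Big|\,w\Big)
\le\Big(4(e^{\gamma^2}-1)\sum_iw_i^2\Big)^{p/2}\le C\sum_iw_i^p .
$$
Take expectations and use \eqref{moment}.
\end{proof}

We apply this to the occupation measure of $B$ in $K$. For a deterministic
bounded interval $I\subset[0,\infty)$ of length $|I|$, let
$$
\nu_I(\cdot)=\Leb\{s\in I:B_s\in\cdot\cap K\},\qquad
\alpha_\eps(I)=\int M_\eps\,d\nu_I=\int_I\indic{B_s\in K}M_\eps(B_s)\,ds .
$$
Here $B$ is not stopped. Put $\theta=(p-1)^2/p$, so that $0<\theta\le p-1$.

\begin{lemma}\label{L:occ}
We have $\E\sum_Q\nu_I(Q)^p\le C|I|^{1+\theta}\eps^{2(p-1)/p}$.
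\end{lemma}

\begin{proof}
Each square has diameter less than $3\eps$, so
$$
\sum_Q\nu_I(Q)^p\le\int_I\Big(\int_I\indic{|B_t-B_s|\le3\eps}\,dt\Big)^{p-1}ds .
$$
The density of $B_t-B_s$ is at most $1/(2\pi|t-s|)$, whence
$$
\P(|B_t-B_s|\le3\eps)\le1\wedge\frac{9\eps^2}{2|t-s|}\le C\eps^{2/p}|t-s|^{-1/p}.
$$
The inner integral thus has mean at most $C\eps^{2/p}|I|^{1-1/p}$. As
$p-1\le1$, the lemma follows from Jensen's inequality.
\end{proof}

\begin{prop}\label{P:conv}
As $\eps\to0$, $\alpha_\eps(I)$ converges almost surely and in $L^p$ to a limit
$\alpha(I)$. If $|I|\le1$, then $\E\,\alpha(I)^p\le C|I|^{1+\theta}$.
\end{prop}

\begin{proof}
Let $\eps_n=\eps_0e^{-n}$ and
$\Delta_n=\sup_{\eps_{n+1}\le r\le\eps_n}|\alpha_r(I)-\alpha_{\eps_n}(I)|$.
Using Lemma \ref{L:max} conditionally on $B$, and then Lemma \ref{L:occ}, we
get
$$
\E\Delta_n^p\le C|I|^{1+\theta}\eps_n^{\beta},\qquad\text{where }\
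\beta=\frac{p-1}{2p}\,(4-p^2\gamma^2)>0 .
$$
Hence $\|\sum_n\Delta_n\|_p\le C|I|^{(1+\theta)/p}$. For every $r\le\eps_n$ we
have $|\alpha_r(I)-\alpha_{\eps_n}(I)|\le\sum_{k\ge n}\Delta_k$, which tends to
zero almost surely and in $L^p$ as $n\to\infty$. This proves the convergence.
Finally, $\alpha(I)\le\alpha_{\eps_0}(I)+\sum_n\Delta_n$, and
$\|\alpha_{\eps_0}(I)\|_p\le C|I|$ by \eqref{moment} and Minkowski's
inequality. This gives the moment bound, since $1+\theta\le p$.
\end{proof}

\section{Proof of Theorem \ref{T:main}: Nondegeneracy}

We write $\tilde\P$ and $\tilde\E$ for probability and expectation given $B$.

\subsection{Positivity}

\begin{lemma}\label{L:pos}
For each $I$, almost surely, $\nu_I(K)>0$ implies $\alpha(I)>0$.
\end{lemma}

\begin{proof}
Let $A$ be the event that $\alpha_r(I)\to0$ as $r\to0$. Fix $x\in K$ and
$\eps$. By the Cameron--Martin formula, weighting $\tilde\P$ by $M_\eps(x)$
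amounts to adding $\gamma\cov(h_\eps(x),h_r(y))$ to $h_r(y)$. This shift is
bounded uniformly in $y\in K$ and $r\le\eps_0$, because the argument of the
logarithm in \eqref{cov} lies between $\eps$ and $1+\diam K$. It therefore
multiplies $\alpha_r(I)$ by a factor which stays bounded away from $0$ and
$\infty$ as $r\to0$, and so it leaves $A$ unchanged. Thus
$$
\tilde\E\big(\mathbf 1_AM_\eps(x)\big)=\tilde\P(A).
$$
Integrating against $\nu_I(dx)$ and taking expectations, we find that
$$
\E\big(\mathbf 1_A\,\alpha_\eps(I)\big)=\E\big(\mathbf 1_A\,\nu_I(K)\big)
$$
for every $\eps$. By Proposition \ref{P:conv}, the left hand side tends to
$\E(\mathbf 1_A\,\alpha(I))=0$ as $\eps\to0$. Hence $\nu_I(K)=0$ almost surely
on $A$.
\end{proof}

\subsection{Continuity}

\begin{proof}[Proof of Theorem \ref{T:main} (i)]
Almost surely, the convergence in Proposition \ref{P:conv} and the conclusion
of Lemma \ref{L:pos} hold for all the intervals
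$I_{n,j}=[j2^{-n},(j+1)2^{-n}]$ at once. For every integer $L$,
$$
\E\sum_{n\ge0}\ \sum_{0\le j<L2^n}\alpha(I_{n,j})^p
\le CL\sum_{n\ge0}2^{-n\theta}<\infty ,
$$
so $\max_{j<L2^n}\alpha(I_{n,j})\to0$ almost surely. The nondecreasing
functions $t\mapsto\alpha_\eps([0,t])$ thus converge at dyadic times to a
function which extends continuously to $[0,\infty)$. By monotonicity, they
converge to this extension locally uniformly.

Almost surely, all this holds simultaneously for the compact sets
$$
K_m=\{x\in D:|x|\le m,\ \dist(x,\pd D)\ge1/m\},\qquad m\ge1 .
$$
If $t<T$, then $B([0,t])$ is contained in one of them. With this choice of $K$,
we have $\mu_\eps(s)=\alpha_\eps([0,s])$ for all $s\le t$ and all small $\eps$,
and $\nu_I(K)=|I|$ for all $I\subset[0,t]$. So $\mu_\eps$ converges uniformly
on $[0,t]$ to a continuous function $\mu$, which is strictly increasing by
Lemma \ref{L:pos}. Moreover $\tilde\E\mu_\eps(t)=t$ for small $\eps$. Fatou's
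lemma and monotone convergence give $\tilde\E\zeta\le T$, so $\zeta<\infty$
almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} (ii)]
This part is deterministic. By (i), $\mu$ is an increasing homeomorphism from
$[0,T)$ onto $[0,\zeta)$. Hence $\mu^{-1}$ and $Z$ are continuous on
$[0,\infty)$, and $Z$ first hits $\pd D$ at time $\zeta$. As $B$ is uniformly
continuous on $[0,T]$, it remains to show that $\mu_\eps^{-1}\to\mu^{-1}$
uniformly.

Fix $\eta>0$ and times $0=s_0<\dots<s_k=T$ with gaps at most $\eta$. By (i),
for all small $\eps$,
\begin{equation}\label{interlace}
\mu(s_{j-1})<\mu_\eps(s_j)\quad\text{and}\quad\mu_\eps(s_{j-1})<\mu(s_j),
\qquad 1\le j<k .
\end{equation}
Suppose that $|\mu_\eps^{-1}(t)-\mu^{-1}(t)|>2\eta$ for such an $\eps$ and some
$t$. Then two consecutive times $s_{j-1},s_j$ lie strictly between
$\mu^{-1}(t)$ and $\mu_\eps^{-1}(t)$, and in particular $j<k$. This forces
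either $\mu_\eps(s_j)\le t<\mu(s_{j-1})$ or $\mu(s_j)\le t<\mu_\eps(s_{j-1})$,
and both contradict \eqref{interlace}. Therefore
$\sup_t|\mu_\eps^{-1}(t)-\mu^{-1}(t)|\le2\eta$ for all small $\eps$, which
completes the proof.
\end{proof}

\end{document}
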